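\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\NC}{{\rm NC}}
\newcommand{\CR}{{\rm CR}}
\newcommand{\ECR}{{\rm ECR}}
\newcommand{\RT}{{\rm RT}}
\newcommand{\Po}{{\rm P_1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Equal and opposite eigenvalue errors]{Equal and opposite errors: asymptotically exact estimates of Crouzeix--Raviart eigenvalues with singular eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenfunctions are in general singular at reentrant corners, at changes of the boundary condition and at corners of material interfaces. In this situation the eigenvalue errors of the Crouzeix--Raviart and enriched Crouzeix--Raviart elements are shown to be, to leading order, the exact negative of the error of the conforming linear element. This holds in two dimensions on all uniform triangulations, and more generally whenever the triangles near each singular point have equal circumradii. It yields an asymptotically exact a posteriori error estimate which contains no parameter and uses no knowledge of the singularity. The plain mean of the conforming and nonconforming eigenvalues converges with order $\min\{2,4\alpha\}$ instead of $2\alpha$, where $\alpha$ is the smallest singular exponent. For the Dirichlet Laplacian, second order is thus restored on every polygon without mesh grading. The same cancellation is proved for Lagrange and Raviart--Thomas elements of any higher degree on meshes with mirror symmetry at the corners.
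\end{abstract}
\maketitle

\section{Introduction}
An a posteriori error estimate is asymptotically exact if its ratio to the error tends to one. Such an estimate can be added to a discrete eigenvalue to produce a better one. Naga, Zhang and Zhou \cite{NZZ} did this for the conforming linear element by gradient recovery. Hu and Ma \cite{HM} treated the Crouzeix--Raviart (CR) element \cite{CR} and the enriched Crouzeix--Raviart (ECR) element \cite{HHL}. Their analysis rests on superconvergence, and it needs a uniform triangulation and an eigenfunction in $H^{7/2}$.

On a nonconvex polygon, or with mixed boundary conditions or discontinuous coefficients, eigenfunctions typically behave like $r^\alpha$ with $\alpha<1$ and are not even piecewise $H^2$. The eigenvalue error is then of order $h^{2\alpha}$, and it is generated on the few elements next to the singular point, where the gradient is unbounded. Three of the six experiments in \cite{HM} are of this kind and lie outside the theory there. The established remedies grade the mesh \cite{BKP}, extrapolate over several meshes with the known exponent \cite{BR}, or modify the stiffness matrix by a parameter which has to be computed \cite{ERW}.

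For singular eigenfunctions the CR and ECR eigenvalues are asymptotic lower bounds \cite{AD,HHL}, while conforming eigenvalues are upper bounds. It is therefore natural to ask where the exact eigenvalue lies between the two. Hu, Huang and Shen \cite{HHS} estimate its position from two meshes, and Hu and Ma \cite{HM} from recovered gradients. The present paper shows that it lies asymptotically at the midpoint, whatever the angles, the boundary conditions and the piecewise constant coefficient.

More precisely, suppose that the triangles in a fixed neighbourhood of each singular point have equal circumradii. Every uniform triangulation qualifies, and every polygonal geometry has a uniformly refined family of such meshes. Let $(\lambda_h,u_h)$ be a CR or ECR eigenpair, and let $F_h$ be one half of the squared energy distance from $u_h$ to the conforming linear space. Theorem \ref{th:main} states that
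\begin{equation}\label{intro1}
|\lambda-\lambda_h-F_h|\le C\,(h^2+h^{2\alpha}F_h).
\end{equation}
On quasi-uniform meshes this makes $F_h$ asymptotically exact for every singular eigenfunction. Its evaluation takes one conforming linear solve on the same mesh. Theorem \ref{th:mean} gives, for a simple eigenvalue,
\begin{equation}\label{intro2}
\big|\lambda-\tfrac12(\lambda_{\CR}+\lambda_{\Po})\big|\le C\,(h^2+h^{4\alpha}),
\end{equation}
and it also covers multiple eigenvalues. For the Dirichlet Laplacian $\alpha>1/2$, so the right-hand side is $O(h^2)$. Theorem \ref{th:high} proves the cancellation for elements of any degree $p\ge2$, under a symmetry assumption on the mesh near the corners. On the L-shaped domain it raises the order from $4/3$ to $8/3$.

The main idea is as follows. The nonconforming error is governed by the Raviart--Thomas error. Near a singular point, the latter is a conforming error for the \emph{conjugate} singular function, which has the reciprocal coefficient and the opposite boundary conditions. It remains to show that a singular function and its conjugate are equally hard to approximate. For linear elements this follows from an explicit discrete singular function, whose far field depends only on the exponent and the circumradius. For higher degrees it follows from a rotation of the doubled corner.

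Several ingredients are taken from earlier work. The relations to the Raviart--Thomas element are due to Marini \cite{Ma}, Arbogast and Chen \cite{AC}, and J.~Hu and R.~Ma \cite{HRM}. Grid analogues of corner singularities were studied by Andreev \cite{An}. Discrete exponentials on graphs with equal circumradii, and their integral transforms, come from discrete complex analysis \cite{Du,Ke,Me}; power functions with Gamma function asymptotics appear in Dub\'edat \cite{Db}. Local mesh symmetry is used in \cite{ERW} to decouple singular functions. The gap between the conforming and the nonconforming or mixed solution is the basis of the hypercircle bounds \cite{PS,CM,Is}, and the mean of primal and dual values is used in computational homogenization \cite[Appendix E]{VG}. To my knowledge, the equality of the two singular errors and the estimates \eqref{intro1} and \eqref{intro2} have not been proved before.

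The results are two-dimensional, and their constants are not explicit. Some condition on the mesh near the singular points is necessary (Remark \ref{rem:nec}). For piecewise $H^2$ eigenfunctions, \eqref{intro1} holds but does not imply asymptotic exactness.

Section 2 introduces the problem and constructs the discrete singular functions. Section 3 proves the equality of the errors and analyzes the estimate. Section 4 treats the combined eigenvalues. Section 5 compares the theory with published computations.

\section{Notations and Preliminaries}
\subsection{Notations}
Let $\Om\subset\mathbb R^2\cong\mathbb C$ be a bounded Lipschitz polygon. Its boundary is split into $\Gamma_D$ and $\Gamma_N$, both finite unions of segments, with $|\Gamma_D|>0$. The coefficient $\kappa>0$ is constant on each of finitely many polygonal subdomains. The norm of $H^j(G)$ is $\|\cdot\|_{j,G}$, where $G$ is omitted if $G=\Om$, and $\|\cdot\|=\|\cdot\|_0$. Write $\|\tau\|_\kappa^2=(\kappa\tau,\tau)$ and $\curl v=(\partial_2v,-\partial_1v)$.

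The triangulations $\cT_h$ are conforming and shape-regular, and they resolve the subdomains and the boundary parts. The maximal diameter $h$ is assumed to be small. The vertices of the triangles are called nodes, and $I$ is the nodal interpolation. The notations $A\lesssim B$ and $A=O(B)$ involve constants which may depend on the geometry, on $\kappa$, on the eigenvalue considered, on the shape regularity and on the fixed data in the mesh assumptions below, but not on $h$.

\subsection{Nonconforming elements for eigenvalue problems}
Let $V=\{v\in H^1(\Om):v|_{\Gamma_D}=0\}$ and $a(v,w)=(\kappa\nabla v,\nabla w)$. The eigenvalue problem is
\begin{equation}\label{evp}
a(u,v)=\lambda(u,v)\quad\text{for all }v\in V.
\end{equation}
Let $V_{\Po}\subset V$ be the conforming linear space. The spaces $V_{\CR}$ and $V_{\ECR}$ have the shape functions $P_1(K)$ and $P_1(K)+{\rm span}\{|x|^2\}$. Their edge means are continuous across interior edges and vanish on $\Gamma_D$. The subscript NC stands for either of them, so that $V_{\Po}\subset V_{\NC}$. The discrete problems use $a_h(v,w)=(\kappa\nabla_hv,\nabla_hw)$, with the piecewise gradient $\nabla_h$. Eigenvalues are numbered increasingly with multiplicity, and discrete eigenfunctions have unit $L^2$ norm.

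Let $T,T_{\Po},T_{\NC}$ be the solution operators of the source problems. They are self-adjoint on $L^2(\Om)$, and their nonzero eigenvalues are the reciprocals of the eigenvalues above.

Let $\Sigma_h$ be the lowest order Raviart--Thomas space with zero normal trace on $\Gamma_N$, let $\Pi$ be its canonical interpolation, and let $Z_h$ be its divergence-free subspace. Given $f\in L^2(\Om)$, let $f_0$ be its piecewise mean, $u=Tf$ and $\sigma=\kappa\nabla u$. The mixed flux $\sigma_h\in\Sigma_h$ is defined by
\[
\dv\sigma_h=-f_0,\qquad(\kappa^{-1}\sigma_h,z)=0\quad\text{for all }z\in Z_h .
\]
Since $\sigma$ has the same orthogonality, $\sigma_h$ is the best approximation of $\sigma$ in $\|\cdot\|_{1/\kappa}$ among the fields in $\Sigma_h$ with divergence $-f_0$. The primal and dual errors are
\[
E_1(f)=\|\nabla(u-T_{\Po}f)\|_\kappa,\qquad E_2(f)=\|\sigma-\sigma_h\|_{1/\kappa}.
\]

\begin{lemma}\label{lm:id}
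For $j=0,1$ and $f\in H^j(\Om)$,
\[
((T-T_{\Po})f,f)=E_1(f)^2,\qquad((T_{\NC}-T)f,f)=E_2(f)^2+O(h^{1+j}\|f\|_j^2).
\]
\end{lemma}
\begin{proof}
The first identity is Galerkin orthogonality. Expanding $E_2(f)^2$ and integrating by parts gives
\begin{equation}\label{dualid}
\|\sigma_h\|_{1/\kappa}^2-(f,u)=E_2(f)^2-2(f-f_0,u).
\end{equation}
On a triangle with centroid $x_K$ one has \cite{Ma,AC,HRM}
\[
\sigma_h=\kappa\nabla_hT_{\ECR}f_0=\kappa\nabla_hT_{\CR}f_0-\tfrac12f_0\,(x-x_K).
\]
Indeed, testing the discrete equations with the basis functions shows that both fields lie in $\Sigma_h$ and have divergence $-f_0$, and piecewise integration by parts gives the orthogonality to $Z_h$. Hence $(f_0,T_{\NC}f_0)=\|\sigma_h\|^2_{1/\kappa}+O(h^2\|f\|^2)$. Finally,
\[
(f,T_{\NC}f)-(f_0,T_{\NC}f_0)=(f-f_0,T_{\NC}(f+f_0)).
\]
This term and the last one in \eqref{dualid} are bounded by means of $|(f-f_0,v)|\lesssim h^{1+j}\|f\|_j\|\nabla_hv\|$ and the discrete Friedrichs inequality.
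\end{proof}

\subsection{Singular expansions and the mesh assumption}
A point $O$ is called a \emph{vertex} if it is a corner of a subdomain or if the boundary condition changes there. Near $O$ the domain is a cone, with polar coordinates $(r,\theta)$. Fix finitely many \emph{rays}, including the boundary rays and the interfaces, which cut the cone into closed sectors of opening less than $\pi$. Let $(\nu_k,\Phi_k)$, with $0<\nu_1\le\nu_2\le\cdots$, be the solutions with positive exponent of
\begin{equation}\label{ang}
-(\kappa\Phi')'=\nu^2\kappa\Phi,\qquad\int\kappa\Phi_k\Phi_l\,d\theta=\delta_{kl}.
\end{equation}
The boundary conditions are inherited from \eqref{evp}, and are periodic at an interior vertex. The functions $\Phi_k$ and $\kappa\Phi_k'$ are continuous. The function $s_k=r^{\nu_k}\Phi_k$ satisfies $a(s_k,v)=0$ for all $v\in V$ supported near $O$.

The vertex is \emph{singular} if $\nu_1<1$. It is assumed that singular vertices exist, and $\alpha\in(0,1)$ denotes the smallest of their exponents. Except in Section \ref{sec:high}, the meshes satisfy the following assumption.

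\smallskip
\noindent\textbf{(H)} \emph{There is $\rho_0>0$, independent of $h$, such that for each singular vertex $O$ the rays are unions of edges inside $B(O,\rho_0)$, and all triangles meeting this disc have the same circumradius $R=R_O$.}
\smallskip

Uniform triangulations, in which adjacent triangles form parallelograms, satisfy (H) with rays along mesh lines. So do the criss-cross and union jack meshes. For an arbitrary geometry, mark the points at a small common distance from $O$ on all rays, join consecutive points, and bisect each of the resulting isosceles triangles from $O$. This gives a fan of right triangles with equal hypotenuses. Any triangulation containing these fans satisfies (H) under uniform refinement into four congruent triangles.

Fix $\rho>0$, small compared with $\rho_0$ and with the distances from a vertex to the other vertices and to the sides and interfaces not containing it. Let $\chi=\chi(r)$ be a smooth cut-off function with $\chi=1$ for $r\le\rho$ and $\chi=0$ for $r\ge2\rho$. Sums over $O$ run over the singular vertices, and the index $O$ is omitted from local quantities. The next lemma is the classical corner expansion; see \cite{Kl,Pe} for $\beta=0$ and \cite{Ko,NS} for the weighted form.

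\begin{lemma}\label{lm:reg}
Let $d$ be the distance to the singular vertices. Let $\beta=0$, or let $\beta\in(0,1)$ be such that $1+\beta$ is not an exponent of a singular vertex. If $d^{-\beta}f\in L^2(\Om)$, then
\[
Tf=u_0+\sum_O\chi s,\qquad s=\sum_{\nu_k<1+\beta}c_ks_k,
\]
where $u_0\in V$ is piecewise $H^2$ and $\|u_0\|_1+\|d^{-\beta}\nabla_h^2u_0\|+\sum_{O,k}|c_k|\lesssim\|d^{-\beta}f\|$.
\end{lemma}

The coefficients $c_k$ are linear functionals of $u=Tf$ and do not depend on $\beta$. Define
\begin{equation}\label{M}
\gamma_k=\frac{\Gamma(1+\nu_k)}{\Gamma(1-\nu_k)}\Big(\frac R2\Big)^{2\nu_k}\ \text{ if }\nu_k<1,\qquad\gamma_k=0\ \text{ otherwise},\qquad M_h(u)=\sum_O\sum_k2\nu_k\gamma_kc_k^2 .
\end{equation}
Then $0\le M_h(u)\lesssim h^{2\alpha}\|f\|^2$.

The \emph{conjugate configuration} at $O$ has the coefficient $1/\kappa$, and its Dirichlet and Neumann rays are interchanged. Put
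\[
\Phi_k^*=-\kappa\Phi_k'/\nu_k,\qquad s_k^*=r^{\nu_k}\Phi_k^*,\qquad s^*=\sum c_ks_k^*.
\]
Then $(\Phi_k^*)'=\nu_k\kappa\Phi_k$ and $\kappa\nabla s_k=\curl s_k^*$. Moreover, $(\nu_k,\Phi_k^*)$ solves \eqref{ang} for the conjugate configuration, including the normalization, because $\int\kappa\Phi_k'\Phi_l'\,d\theta=\nu_k^2\delta_{kl}$. Lemma \ref{lm:reg} gives
\begin{equation}\label{flux}
\sigma=\sigma_0+\sum_O\curl(\chi s^*),\qquad\sigma_0=\kappa\nabla u_0+\sum_O(\kappa s\nabla\chi-s^*\curl\chi).
\end{equation}
Here $\dv\sigma_0=-f$, the normal trace of $\sigma_0$ vanishes on $\Gamma_N$, and $\|d^{-\beta}\nabla_h\sigma_0\|\lesssim\|d^{-\beta}f\|$. Take $\beta=0$, and compare $u$ with $Iu$ and $\sigma$ with $\Pi\sigma_0+\sum_O\curl I(\chi s^*)$. This yields the standard bound
\begin{equation}\label{apriori}
E_1(f)+E_2(f)\lesssim h^\alpha\|f\|.
\end{equation}

\subsection{Discrete singular functions}
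The following lemma is local, so it applies equally to the conjugate configuration. The essential point is that the number $\gamma_k$ is the same for both.

\begin{lemma}\label{lm:disc}
Let $O$ be a singular vertex and $\nu_k<2$. There is a continuous piecewise linear function $s_{k,h}$ on the triangles meeting $B(O,4\rho)$, vanishing at $O$ and on the Dirichlet rays, such that:
\begin{itemize}
\item[(i)] $a(s_{k,h},v)=0$ for every continuous piecewise linear $v$ which vanishes on the Dirichlet rays and for $r\ge3\rho$;
\item[(ii)] $|s_{k,h}-(r^{\nu_k}-\gamma_kr^{-\nu_k})\Phi_k|\lesssim R^2r^{\nu_k-2}$ at every node other than $O$.
\end{itemize}
\end{lemma}
\begin{proof}
Drop the index $k$. If $\nu=1$, then $r\Phi$ is linear in each sector and can be taken itself. Let $\nu\ne1$. Translate and rescale so that $O=0$ and $R=2$. All edges near $O$ then have length comparable to one.

\emph{Step 1. Discrete exponentials.} Fix a sector $S$. Identify the oriented edge from $z$ to $z'$ with the complex number $e=z'-z$, and put
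\[
N_e(t)=1+te/2+t^2e/\bar e.
\]
Let $K$ be a triangle containing the edge, with circumcentre $c$, and set $x=t(c-z)/2$ and $y=t(z'-c)/2$. Since $|c-z|=|z'-c|=2$, one has $x+y=te/2$ and $xy=t^2e/\bar e$. Thus $N_e=(1+x)(1+y)$ and
\begin{equation}\label{mult}
\frac{N_{-e}(t)}{N_e(t)}=\frac{q(t(z'-c))}{q(t(z-c))},\qquad q(\zeta)=\frac{2-\zeta}{2+\zeta}.
\end{equation}
The product of these ratios around a triangle is one, and $S\cap B(O,\rho_0)$ is convex. Hence the rules
\[
X(0)=1,\qquad X(z')=X(z)\frac{N_{-e}}{N_e},\qquad Y(e)=X(z)\frac{1-t^2e/\bar e}{N_e}
\]
define rational functions of $t$ attached to the nodes and edges of $S$ near $O$. The value $Y(e)$ does not depend on the orientation of the edge.

By \eqref{mult}, there is $X_K$ such that $X(z)=X_Kq(t(z-c))$ at the three nodes of $K$. Therefore
\[
X(z')-X(z)=\frac{-2X_K(x+y)}{(1-x)(1+y)},\qquad Y(e)-X_K=\frac{X_K(x-y)}{(1-x)(1+y)}.
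\]
Orient $e$ counterclockwise on $\partial K$, and let $\phi_e$ be the opposite angle. The formula $c-\frac12(z+z')=\frac i2e\cot\phi_e$ reads $x-y=i(x+y)\cot\phi_e$. It follows that
\[
\tfrac12\cot\phi_e\,(X(z')-X(z))=i\,(Y(e)-X_K).
\]
Extend $X$ linearly to each triangle and write $d_ev=v(z')-v(z)$. The cotangent formula for the stiffness matrix gives $\int_K\nabla X\cdot\nabla v=i\sum_{e\subset\partial K}Y(e)\,d_ev$ for linear $v$. Interior edges cancel in the sum over $K$, so that, for $v$ as in (i),
\begin{equation}\label{green}
\int_S\nabla X\cdot\nabla v\,dx=i\sum_{e\subset\partial S}Y(e)\,d_ev .
\end{equation}
At $t=0$ one has $X(z)=1-tz+O(t^2)$ and $Y(e)=1-tz_e+O(t^2)$, where $z_e$ is the midpoint of the edge. Hence \eqref{green} also holds for the pairs $(1,1)$ and $(z,z_e)$ in place of $(X,Y)$.

\emph{Step 2. Discrete powers.} Let $\psi$ be the direction of the bisector of $S$. Every node $z\ne0$ of $S$ is the end point of an edge $e\subset S$ with $\re(ee^{-i\psi})\gtrsim1$. On a ray, take the edge coming from the side of $O$. In the interior, such an edge exists because the angles at $z$ are bounded away from $\pi$. Going backwards along such edges produces a path from $O$ to $z$ with a number $n$ of edges comparable to $|z|$. For $\rho$ small, this path stays in the region where (H) holds.

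In the variable $te/|e|$, the polynomial $N_e$ has positive coefficients, so both of its zeros have negative real part. Thus $X(z)$ is bounded on the half-line $\arg t=-\psi$. Let $\iota=0$ if $\nu<1$ and $\iota=1$ if $\nu>1$, and define
\[
\mathcal X(z)=\frac1{\Gamma(-\nu)}\int_0^{\infty e^{-i\psi}}t^{-\nu-1}\big(X(z)-1+\iota tz\big)\,dt .
\]
With $e^{-tz}$ in place of $X(z)$, this integral equals $z^\nu$. For the edges on $\partial S$, define $\mathcal Y(e)$ in the same way from $Y(e)-1+\iota tz_e$. Then \eqref{green} holds for $(\mathcal X,\mathcal Y)$.

Consider a ray of $\partial S$ with direction $\theta$, so that $|\theta-\psi|<\pi/2$. On it, $X(z)$ and $Y(e)$ are rational functions of $te^{i\theta}$ with real coefficients, bounded in the closed right half-plane. They depend only on the subdivision of the ray. Turning the contour to $\arg t=-\theta$ shows that
\begin{equation}\label{ray}
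\mathcal X(z)=e^{i\nu\theta}\hat x(z),\qquad\mathcal Y(e)=e^{i\nu\theta}\hat y(e),
\end{equation}
with real numbers $\hat x(z)$ and $\hat y(e)$ which are the same for the two sectors sharing the ray.

\emph{Step 3. Gluing.} In $S$ write $\Phi(\theta)=\re(be^{i\nu\theta})$ with $b\in\mathbb C$, and set $s_h=\re(b\mathcal X)$. By \eqref{ray}, $s_h=\Phi(\theta)\hat x$ on each ray. So $s_h$ is continuous and vanishes on the Dirichlet rays. Since $\re(ibe^{i\nu\theta})=\Phi'(\theta)/\nu$, the identity \eqref{green} gives
\[
\int_S\kappa\nabla s_h\cdot\nabla v\,dx=\frac1\nu\sum_{e\subset\partial S}(\kappa\Phi')(\theta_e)\,\hat y(e)\,d_ev,
\]
where $\theta_e$ is the direction of the ray containing $e$. On an interior ray the two contributions cancel, because $\kappa\Phi'$ is continuous and the orientations are opposite. On a Neumann ray $\Phi'=0$, and on a Dirichlet ray $d_ev=0$. This proves (i).

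\emph{Step 4. Asymptotics.} Rotate so that $\psi=0$, and write $X(z;t)$ to display $t$. For $0\le t\le1$ and an edge of the path in Step 2,
\[
|N_e|^2-|N_{-e}|^2=2t(1+t^2)\re e\gtrsim t,\qquad|N_e|\le4 .
\]
Hence $|N_{-e}/N_e|$ and $|e^{-te}|$ are at most $e^{-c_0t}$ for some $c_0>0$. Moreover $|N_{-e}/N_e-e^{-te}|\lesssim t^3$. For $t\le1/2$ this follows from \eqref{mult} and $q(\zeta)=e^{-\zeta}+O(\zeta^3)$, and for $t\ge1/2$ it is trivial. Telescoping the product of the $n$ factors gives, with some $c_1>0$,
\begin{equation}\label{exp}
|X(z;t)-e^{-tz}|\lesssim t^3|z|e^{-c_1t|z|},\qquad0\le t\le1 .
\end{equation}
The definition of $N_e$ also shows that $X(z;1/t)=\overline{X(z;t)}$ for $t>0$. Consequently,
\[
\Gamma(-\nu)(\mathcal X(z)-z^\nu)=\int_0^1t^{-\nu-1}(X(z;t)-e^{-tz})\,dt+\int_0^1t^{\nu-1}\overline{X(z;t)}\,dt-\int_1^\infty t^{-\nu-1}e^{-tz}\,dt .
\]
By \eqref{exp}, the first integral is $O(|z|^{\nu-2})$ and the second is $\Gamma(\nu)\bar z^{-\nu}+O(|z|^{-\nu-2})$. The third is exponentially small, since $\re z\gtrsim|z|$. Thus
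\[
\mathcal X(z)=z^\nu-\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\,\bar z^{-\nu}+O(|z|^{\nu-2}).
\]
For $\nu>1$ the middle term is absorbed by the remainder. As $\bar z^{-\nu}=r^{-\nu}e^{i\nu\theta}$, multiplying by $b$, taking the real part and scaling back proves (ii).
\end{proof}

\section{Asymptotically exact a posteriori error estimates}
\subsection{Equality of the primal and dual errors}
The following theorem for the source problem is the core of the analysis.

\begin{theorem}\label{th:src}
Assume {\rm(H)}. Let $f\in H^1(\Om)$, $u=Tf$ and $\delta^2=h^2\|f\|_1^2+h^{2\alpha}M_h(u)$. Then
\[
|E_1(f)^2-M_h(u)|+|E_2(f)^2-M_h(u)|\lesssim\delta^2 .
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{lm:reg} with a fixed admissible $\beta\in(1/2,1)$. By the Sobolev embedding, $\|d^{-\beta}f\|\lesssim\|f\|_1$. At a singular vertex put
\[
s_h=\sum c_ks_{k,h},\qquad w=s-s_h,\qquad A=\Om\cap\{\rho/2<r<3\rho\}.
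\]
For small $h$, the set $A$ contains every triangle on which $\chi$ is not constant. Let $\tau_k=\min\{1,2\nu_k\}$. Then
\begin{equation}\label{ck}
|c_k|R^{\tau_k}\lesssim\delta .
\end{equation}
Indeed, $|c_k|R\lesssim h\|f\|_1$, and $c_k^2R^{4\nu_k}\lesssim h^{2\alpha}M_h(u)$ if $\nu_k<1/2$.

\emph{Step 1. Size of the local error.} On a triangle at distance at least $R$ from $O$, the function $\tilde s_k=(r^{\nu_k}-\gamma_kr^{-\nu_k})\Phi_k$ has second derivatives $O(r^{\nu_k-2})$. Lemma \ref{lm:disc}(ii), interpolation and the inverse inequality give
\[
|s_{k,h}-\tilde s_k|+R|\nabla(s_{k,h}-\tilde s_k)|\lesssim R^2r^{\nu_k-2}.
\]
In particular $|\nabla(s_k-s_{k,h})|\lesssim R^{\tau_k}r^{\nu_k-\tau_k-1}$ there. The remaining triangles lie in $\{r\le3R\}$, and on them $\nabla s_k$ and $\nabla s_{k,h}$ have $L^2$ norm $O(R^{\nu_k})$. Since $\tau_k-\nu_k\le1/2<\beta$, integration and \eqref{ck} yield
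\begin{equation}\label{wt}
\|(r+R)^\beta\nabla w\|_{0,\Om\cap\{r<3\rho\}}\lesssim\delta .
\end{equation}
On $A$ the same estimates give
\begin{equation}\label{far}
w=\sum_kc_k\gamma_kr^{-\nu_k}\Phi_k+\tilde w,\qquad|\tilde w|+h|\nabla\tilde w|\lesssim h^2\|f\|_1,\qquad|w|+|\nabla w|\lesssim\delta .
\end{equation}
The function $\ell=\chi s_h-I(\chi s_h)$ is supported in $A$, and $\|\ell\|_1\lesssim h\|f\|_1$.

\emph{Step 2. Energy of the local error.} One has $a(s,\chi(s-2s_h))=0$ and $a(s,\ell)=0$. By Lemma \ref{lm:disc}(i),
\[
a(s_h,\chi s_h)=a(s_h,\ell)=-a(w,\ell)=O(\delta^2).
\]
Since $|\nabla w|^2=\nabla s\cdot\nabla(s-2s_h)+|\nabla s_h|^2$, the product rule gives
\begin{align*}
\int\chi\kappa|\nabla w|^2dx&=-\int\kappa\nabla\chi\cdot\big((s-2s_h)\nabla s+s_h\nabla s_h\big)\,dx+O(\delta^2)\\
&=-\iint\kappa\chi'(r)\,(w\,\partial_rs-s\,\partial_rw)\,r\,d\theta\,dr+O(\delta^2).
\end{align*}
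In the second line, $s_h=s-w$ was inserted and the term $w\nabla w$ was bounded by \eqref{far}. The part $\tilde w$ of $w$ contributes $O(h^2\|f\|_1^2)$, after an integration by parts in $r$. For the other part, the orthonormality in \eqref{ang} gives
\[
\int\kappa\,(w\,\partial_rs-s\,\partial_rw)\,r\,d\theta=\sum_k2\nu_k\gamma_kc_k^2
\]
for every $r$. Now $-\int\chi'\,dr=1$, and replacing $\chi$ by $\chi^2$ costs $O(\delta^2)$ by \eqref{far}. Therefore
\begin{equation}\label{energy}
\|\chi\nabla w\|_\kappa^2=\sum_k2\nu_k\gamma_kc_k^2+O(\delta^2).
\end{equation}

Next let $v$ be continuous and piecewise linear near $O$, and zero on the Dirichlet rays. Then $a(w,I(\chi v))=0$, and hence
\begin{equation}\label{res}
|(\kappa\chi\nabla w,\nabla v)|=\Big|\int_A\kappa\nabla w\cdot(\chi\nabla v-\nabla I(\chi v))\,dx\Big|\lesssim\delta\|v\|_{1,A}\lesssim\delta\|\nabla v\|_{0,A}.
\end{equation}
The last step is the Friedrichs inequality if there is a Dirichlet ray. Otherwise, first subtract from $v$ its mean over $A$ and use the Poincar\'e inequality.

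\emph{Step 3. The primal error.} Let $u_I=Iu_0+\sum_OI(\chi s_h)\in V_{\Po}$. Then
\[
\nabla(u-u_I)=\xi+\sum_O\chi\nabla w,\qquad\xi=\nabla(u_0-Iu_0)+\sum_O(w\nabla\chi+\nabla\ell).
\]
The weight $r+R$ is comparable to a constant on each triangle near $O$. So Lemma \ref{lm:reg}, the interpolation estimate and \eqref{far} imply
\begin{equation}\label{xi}
\|\xi\|+\sum_O\|(r+R)^{-\beta}\xi\|_{0,\Om\cap\{r<2\rho\}}\lesssim\delta .
\end{equation}
By \eqref{wt} and \eqref{xi}, $(\kappa\xi,\chi\nabla w)=O(\delta^2)$. With \eqref{energy} it follows that
\[
\|\nabla(u-u_I)\|_\kappa^2=M_h(u)+O(\delta^2).
\]
By \eqref{res} and \eqref{xi}, $|a(u-u_I,v)|\lesssim\delta\|\nabla v\|$ for all $v\in V_{\Po}$. Hence $\|\nabla(T_{\Po}f-u_I)\|_\kappa\lesssim\delta$, and the Pythagorean identity gives $E_1(f)^2=M_h(u)+O(\delta^2)$.

\emph{Step 4. The dual error.} Apply Steps 1 and 2 to $s^*$ in the conjugate configuration, and call the resulting functions $s_h^*$, $w^*$ and $\ell^*$. The numbers $\nu_k$, $\gamma_k$ and $c_k$ are unchanged. Thus \eqref{wt}, \eqref{energy} and \eqref{res} hold for $w^*$, with $1/\kappa$ in place of $\kappa$ and with the \emph{same} sum in \eqref{energy}.

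Since $s_h^*$ vanishes on $\Gamma_N$, the field $\sigma_I=\Pi\sigma_0+\sum_O\curl I(\chi s_h^*)$ belongs to $\Sigma_h$. Its divergence is $-f_0$, so $\sigma_h-\sigma_I\in Z_h$. By \eqref{flux},
\[
\sigma-\sigma_I=\xi^*+\sum_O\chi\curl w^*,\qquad\xi^*=\sigma_0-\Pi\sigma_0+\sum_O(w^*\curl\chi+\curl\ell^*),
\]
and $\xi^*$ satisfies \eqref{xi}. As in Step 3, $\|\sigma-\sigma_I\|_{1/\kappa}^2=M_h(u)+O(\delta^2)$.

On the simply connected set $\Om\cap B(O,4\rho)$, every $z\in Z_h$ is the curl of a continuous piecewise linear function $v$ with $v(O)=0$. This $v$ vanishes on the Neumann rays, which are the Dirichlet rays of the conjugate configuration. So \eqref{res} applies, and $|(\kappa^{-1}(\sigma-\sigma_I),z)|\lesssim\delta\|z\|$. Hence $\|\sigma_h-\sigma_I\|_{1/\kappa}\lesssim\delta$, and the Pythagorean identity completes the proof.
\end{proof}

\begin{corollary}\label{cor:op}
Let $T_h$ be $T_{\NC}$ or $T_{\Po}$. Then $\|T_h-T\|_{L^2\to L^2}\lesssim h+h^{2\alpha}$. With $f$, $u$ and $\delta$ as in Theorem \ref{th:src},
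\[
((T_h-T)f,f)=\pm M_h(u)+O(\delta^2),\qquad\|(T_h-T)f\|\lesssim\delta,
\]
where the upper sign belongs to $T_{\NC}$ and the lower sign to $T_{\Po}$.
\end{corollary}
\begin{proof}
The expansion follows from Theorem \ref{th:src} and Lemma \ref{lm:id} with $j=1$. Polarizing Lemma \ref{lm:id} with $j=0$ gives, for all $f,g\in L^2(\Om)$ and the appropriate $i\in\{1,2\}$,
\[
|((T_h-T)f,g)|\lesssim E_i(f)E_i(g)+h\|f\|\|g\|\lesssim(h^\alpha E_i(f)+h\|f\|)\|g\|.
\]
Both norm bounds now follow from \eqref{apriori} and Theorem \ref{th:src}.
\end{proof}

\subsection{The a posteriori error estimate}
Let $\lambda=1/\mu$ be an eigenvalue of \eqref{evp} of multiplicity $n$, and let $\cP$ be the $L^2$ projection onto its eigenspace. The following perturbation lemma is standard, cf.\ \cite{Os}.

\begin{lemma}\label{lm:pert}
Let $T_h$ be self-adjoint operators of finite rank, $B=T_h-T$ and $\epsilon=\|B\|\to0$. Let $(\mu_h^j,u_h^j)$, $1\le j\le n$, be orthonormal eigenpairs of $T_h$ with $\mu_h^j\to\mu$, and let $u^j=\cP u_h^j$. Then
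\[
\|u_h^j-u^j\|\lesssim\|Bu^j\|,\qquad|\mu_h^j-\mu-(Bu^j,u^j)|\lesssim\|Bu^j\|^2 .
\]
After ordering, the numbers $\mu_h^j-\mu$ agree up to $O(\epsilon^2)$ with the eigenvalues of the form $(B\cdot,\cdot)$ on the eigenspace.
\end{lemma}
\begin{proof}
Let $v^j=u_h^j-u^j$. Projecting $(T+B-\mu_h^j)u_h^j=0$ onto the complement of the eigenspace gives
\[
(T-\mu_h^j)v^j=-({\rm Id}-\cP)(Bu^j+Bv^j).
\]
On this complement $T-\mu_h^j$ has a uniformly bounded inverse, which proves the first estimate. Testing the same equation with $u^k$ gives
\[
(\mu_h^j-\mu)(u^j,u^k)=(Bu^j,u^k)+(v^j,Bu^k),\qquad(u^j,u^k)=\delta_{jk}-(v^j,v^k).
\]
The case $k=j$ proves the second estimate. In general, the $u^j$ are orthonormal up to $O(\epsilon^2)$ and diagonalize the form up to $O(\epsilon^2)$. Weyl's inequality gives the last assertion.
\end{proof}

For a CR or ECR eigenpair $(\lambda_h,u_h)$, define
\begin{equation}\label{F}
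F_h=\frac12\min_{v\in V_{\Po}}a_h(u_h-v,u_h-v).
\end{equation}
Since $V_{\Po}\subset V_{\NC}$, the minimizer is $\lambda_hT_{\Po}u_h$, the conforming solution with load $\lambda_hu_h$. Hence
\begin{equation}\label{F2}
2F_h=\lambda_h^2\,((T_{\NC}-T_{\Po})u_h,u_h).
\end{equation}

\begin{theorem}\label{th:main}
Assume {\rm(H)}. Let $\lambda$ be the $i$-th eigenvalue of \eqref{evp}, simple or not, and let $(\lambda_h,u_h)$ be the $i$-th eigenpair by the CR or the ECR element. Then
\[
|\lambda-\lambda_h-F_h|\lesssim h^2+h^{2\alpha}F_h\lesssim h^2+h^{4\alpha}.
\]
If in addition $R_O\gtrsim h$ at every singular vertex, and no eigenfunction of $\lambda$ is piecewise $H^2$, then
\[
\lim_{h\to0}\frac{F_h}{\lambda-\lambda_h}=1 .
\]
\end{theorem}
\begin{proof}
Put $u=\cP u_h$, $M=M_h(u)\lesssim h^{2\alpha}$ and $\delta^2=h^2+h^{2\alpha}M$. Apply Corollary \ref{cor:op} to $f=\lambda u$, for which $Tf=u$ and $\|f\|_1\lesssim1$. Together with Lemma \ref{lm:pert}, this gives $\|u_h-u\|\lesssim\delta$ and
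\[
\lambda_h^{-1}-\lambda^{-1}=\lambda^{-2}M+O(\delta^2).
\]
Since $M^2\lesssim\delta^2$, it follows that $\lambda-\lambda_h=M+O(\delta^2)$.

Let $D=T_{\NC}-T_{\Po}$. Corollary \ref{cor:op} gives $\|Du\|\lesssim\delta$ and $\lambda^2(Du,u)=2M+O(\delta^2)$. Therefore
\[
(Du_h,u_h)=(Du,u)+2(Du,u_h-u)+(D(u_h-u),u_h-u)=2\lambda^{-2}M+O(\delta^2).
\]
By \eqref{F2}, $F_h=M+O(\delta^2)$. For small $h$ this implies $M\lesssim F_h+h^2$ and $F_h\lesssim h^{2\alpha}$, which proves the two inequalities.

Under the additional assumptions, Lemma \ref{lm:reg} with $\beta=0$ shows that $\sum_O\sum_{\nu_k<1}c_k^2$ is positive definite on the eigenspace. Let $\bar\nu$ be the largest exponent below one. Since $\|u\|\to1$, one has $M\gtrsim h^{2\bar\nu}$. Thus $\delta^2/M\lesssim h^{2-2\bar\nu}+h^{2\alpha}\to0$.
\end{proof}

The exponents and singular functions appear only in the proof, not in the estimate \eqref{F}. The next remark shows that (H) cannot be weakened to shape regularity in Theorem \ref{th:src}.

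\begin{remark}\label{rem:nec}
Take $\kappa=f=1$ and Dirichlet conditions on $(-1,1)^2\setminus([0,1]\times[-1,0])$. Use squares of side $H$ cut by their north-east diagonals. By the maximum principle $c_1\ne0$. The construction gives $s^*_{1,h}(Hz)=H^{2/3}G(z)$, with $G$ independent of $H$. At the nodes $n\ge1$ of the real axis, Lemma \ref{lm:disc}(i) reads
\[
G(n+i)-G(n)=G(n)-\tfrac12\big(G(n+1)+G(n-1)\big).
\]
Since $|G(n)|$ grows like $n^{2/3}$, this is nonzero for some $n$. Bisect the single triangle $K$ with nodes $(n-1)H$, $nH$, $(n+i)H$ through the midpoint of its boundary edge. The space $V_{\Po}$ does not change, while $Z_h$ gains the curl of the new nodal basis function $\phi$. By Step 4 of the proof of Theorem \ref{th:src}, the old flux satisfies $\sigma_h=c_1\curl s_{1,h}^*+o(H^{2/3})$ in $L^2(K)$. Hence
\[
|(\sigma-\sigma_h,\curl\phi)|=|(\sigma_h,\curl\phi)|\gtrsim H^{2/3},\qquad\|\curl\phi\|\lesssim1 .
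\]
So $E_2^2$ decreases by at least a fixed multiple of $H^{4/3}$, and on the new mesh $E_1^2-E_2^2\gtrsim H^{4/3}$.
\end{remark}

\section{Postprocessing algorithm}
\subsection{Recovered and combined eigenvalues}
By Theorem \ref{th:main}, the recovered eigenvalue $\lambda_h+F_h$ has the error $O(h^2+h^{4\alpha})$. It needs one eigenvalue problem and one linear system. The same order is attained by the mean of the nonconforming and conforming eigenvalues. Within a multiple eigenvalue, the two have to be paired in reverse order.

\begin{theorem}\label{th:mean}
Assume {\rm(H)}. Let $\lambda=\lambda_{i+1}=\dots=\lambda_{i+n}$ have multiplicity $n$. Let $m_1\le\dots\le m_n$ be the eigenvalues of the quadratic form $M_h$ on the eigenspace, with respect to the $L^2$ inner product. Then, for $1\le j\le n$,
\[
|\lambda_{i+j,\Po}-\lambda-m_j|+|\lambda_{i+n+1-j,\NC}-\lambda+m_j|\lesssim h^2+h^{4\alpha}.
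\]
In particular,
\[
\big|\lambda-\tfrac12(\lambda_{i+j,\Po}+\lambda_{i+n+1-j,\NC})\big|\lesssim h^2+h^{4\alpha}.
\]
\end{theorem}
\begin{proof}
By Corollary \ref{cor:op}, the form $((T_h-T)\cdot,\cdot)$ equals $\pm\lambda^{-2}M_h+O(h^2+h^{4\alpha})$ on the unit sphere of the eigenspace. Apply the last assertion of Lemma \ref{lm:pert} with $\epsilon\lesssim h+h^{2\alpha}$. Taking reciprocals adds an error $O(\epsilon^2)$.
\end{proof}

The cancellation has two consequences for source problems. The mean of the two solutions has a smaller pollution error, and the hypercircle bound \cite{PS}, which limits the accuracy of equilibrated estimates \cite{CM}, has a universal effectivity index.

\begin{corollary}
Assume {\rm(H)}. For $f,g\in H^1(\Om)$,
\[
\big|\big(Tf-\tfrac12(T_{\Po}f+T_{\NC}f),g\big)\big|\lesssim(h^2+h^{4\alpha})\|f\|_1\|g\|_1 .
\]
If $R_O\gtrsim h$ at every singular vertex and $Tf$ is not piecewise $H^2$, then
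\[
\lim_{h\to0}\frac{\|\sigma_h-\kappa\nabla T_{\Po}f\|_{1/\kappa}}{\|\nabla(Tf-T_{\Po}f)\|_\kappa}=\sqrt2 .
\]
\end{corollary}
\begin{proof}
The first estimate follows from Corollary \ref{cor:op} by polarization. The square of the numerator in the limit is $E_1(f)^2+E_2(f)^2-2(f-f_0,Tf-T_{\Po}f)$, and the last term is $O(h^2)$. Theorem \ref{th:src} and $h^2=o(M_h(Tf))$ give the limit.
\end{proof}

\subsection{Combined eigenvalues by elements of higher degree}\label{sec:high}
In this subsection $\kappa=1$, $\Gamma_N=\emptyset$, and $\Om$ is nonconvex. At a corner of angle $\omega$ the exponents are $\nu_k=k\pi/\omega$, so $1/2<\alpha<1$. Fix $p\ge2$. Let $\lambda_{i,\rm L}$ be the eigenvalues by Lagrange elements of degree $p$. Let $\lambda_{i,\RT}$ be those by the mixed method with Raviart--Thomas fluxes in $P_{p-1}^2+xP_{p-1}$ and scalars in $P_{p-1}$. Assumption (H) is replaced by the following one.

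\smallskip
\noindent\textbf{(S)} \emph{Every corner $O$ of angle $\omega>\pi/2$ is filled by a fixed fan $D_O$ of $m$ non-obtuse triangles with apex $O$ and apex angle $\omega/m\le\pi/4$. Each of these triangles is a union of elements and is, together with its mesh, the mirror image of its neighbours. The closed fans are disjoint, contain no other corner, and meet $\partial\Om$ only in their two sides through $O$.}
\smallskip

The mesh in one triangle of each fan, and the mesh outside the fans, may be unstructured.

\begin{theorem}\label{th:high}
Assume {\rm(S)}, and let $\lambda=\lambda_{i+1}=\dots=\lambda_{i+n}$ have multiplicity $n$. Then, for $1\le j\le n$,
\[
\big|\lambda-\tfrac12(\lambda_{i+j,\rm L}+\lambda_{i+n+1-j,\RT})\big|\lesssim h^\vartheta,\qquad\vartheta=\min\{4\alpha,\,p+\alpha\}.
\]
\end{theorem}
\begin{proof}
Let $I$, $\Pi$, $Z_h$, $E_1$ and $E_2$ refer to the present spaces, and let $Q$ be the $L^2$ projection onto piecewise $P_{p-1}$. The bound \eqref{apriori} still holds. As in Lemma \ref{lm:id} and \eqref{dualid}, with $u=Tf$,
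\[
((T-T_{\rm L})f,f)=E_1(f)^2,\qquad((T_{\RT}-T)f,f)=E_2(f)^2-2(f-Qf,u-Qu).
\]
Lemma \ref{lm:reg} gives $\|u-Qu\|\lesssim h^{1+\alpha}\|f\|$. Hence both discrete operators are within $O(h^{2\alpha})$ of $T$. If $f=\lambda u$ and $u$ is a normalized eigenfunction, the last term above is $O(h^{2+2\alpha})$. By Lemma \ref{lm:pert}, it suffices to prove for such $f$ that
\begin{equation}\label{goal}
|E_1(f)^2-E_2(f)^2|\lesssim h^\vartheta .
\end{equation}

\emph{Step 1. Splitting.} Sums over $O$ now run over the corners in (S). Choose $\rho$ so that $\Om\cap B(O,7\rho)\subset D_O$. Near each corner, $u$ is a series in the functions $J_{\nu_k}(\sqrt\lambda\,r)\sin\nu_k\theta$. Hence
\[
u=u_0+\sum_O\chi s,\qquad s=\sum_{\nu_k<\alpha+2}c_ks_k,\qquad s_k=r^{\nu_k}\sin\nu_k\theta,
\]
where $|\nabla^ju_0|\lesssim r^{\alpha+2-j}$ in $D_O$ for $j\le p+1$. Outside the fans $u$ belongs to $H^3$, because the remaining angles are at most $\pi/2$. Define $\sigma_0$ by \eqref{flux}, with $s_k^*=-r^{\nu_k}\cos\nu_k\theta$. The fields $\xi=\nabla(u_0-Iu_0)$ and $\xi^*=\sigma_0-\Pi\sigma_0$ satisfy
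\begin{equation}\label{xi2}
\|\xi\|+\|\xi^*\|\lesssim h^2,\qquad\|\xi\|_{0,D_O}+\|\xi^*\|_{0,D_O}\lesssim h^{\min\{p,\alpha+2\}}.
\end{equation}

\emph{Step 2. Reduction to the fans.} Let $w_k$ be the error of the Ritz projection of $\chi s_k$ onto the Lagrange functions on $D=D_O$ which vanish on $\partial D$. Let $w_k^*$ be the error for $\chi s_k^*$, where the Lagrange functions are required to vanish only on the outer boundary of the fan. Interpolation gives
\begin{equation}\label{wk}
\|\nabla w_k\|_{0,D}+\|\nabla w_k^*\|_{0,D}\lesssim h^{\min\{\nu_k,p\}}.
\end{equation}
No logarithm occurs for $\nu_k=p$, since $s_k$ and $s_k^*$ are then polynomials. Put $w=\sum c_kw_k$ and $w^*=\sum c_kw_k^*$, extended by zero.

The triangles of the fan are non-obtuse, so neither local problem has an exponent below one at a corner of $D$ other than $O$. By duality, $\|w\|_{0,D}+\|w^*\|_{0,D}\lesssim h^{2\alpha}$. Outside a neighbourhood of $\{r\le2\rho\}$, $w$ is a finite element function. Let $\zeta$ be a smooth function vanishing for $r\le5\rho/2$. Test with $I(\zeta^2w)$ and use the superapproximation estimate $\|\nabla(\zeta^2w-I(\zeta^2w))\|_{0,K}\lesssim h\|w\|_{1,K}$ of \cite{NiS}. This gives
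\[
\|\zeta\nabla w\|_{0,D}^2\lesssim\|w\|_{0,D}^2+h\|w\|_{1,G}^2,
\]
where $G$ is the union of the elements meeting the support of $\zeta$. Two applications, with nested cut-off functions, yield
\[
\|\nabla w\|^2_{0,D\cap\{r>4\rho\}}\lesssim h^{4\alpha}+h^{2+2\alpha}\lesssim h^{4\alpha}.
\]
Let $\tilde\chi$ be a cut-off function equal to one for $r\le5\rho$ and to zero for $r\ge6\rho$. For any Lagrange function $v$ on $D$ which vanishes on the two sides through $O$,
\[
|(\nabla w,\nabla v)|=|(\nabla w,\nabla(v-I(\tilde\chi v)))|\lesssim h^{2\alpha}\|\nabla v\|_{0,D}.
\]
The same argument applies to $w^*$ with no boundary condition on $v$, after the mean of $v$ has been subtracted. On $D$, every element of $Z_h$ is the curl of such a $v$.

Now use the comparison functions
\[
u_I=Iu_0+\sum_O(\chi s-w),\qquad\sigma_I=\Pi\sigma_0+\sum_O\curl(\chi s^*-w^*).
\]
By the last estimate and \eqref{xi2}, they are within $O(h^{2\alpha})$ of the two discrete solutions in the energy norms. The cross terms $(\xi,\nabla w)$ and $(\xi^*,\curl w^*)$ are $O(h^\vartheta)$ by \eqref{xi2} and \eqref{wk}. The Pythagorean identity gives
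\begin{equation}\label{loc}
E_1(f)^2=\sum_O\|\nabla w\|_{0,D}^2+O(h^\vartheta),\qquad E_2(f)^2=\sum_O\|\nabla w^*\|_{0,D}^2+O(h^\vartheta).
\end{equation}

\emph{Step 3. Rotation of the doubled fan.} Glue $D$ to its mirror image along both sides through $O$. The result is a cone $\hat D$ with $\theta\in\mathbb R/2\omega\mathbb Z$. By (S), its mesh is invariant under $\theta\mapsto-\theta$ and under $\theta\mapsto\theta+2\omega/m$. Let $W_k$ be the error of the Ritz projection of $\chi r^{\nu_k}e^{i\nu_k\theta}$ on $\hat D$, with zero values on the outer boundary. The projection commutes with both maps.

By the reflection, the real part of $W_k$ is even, the imaginary part is odd, and $W_k=-w_k^*+iw_k$ on $D$. Hence, with the complex bilinear dot product,
\[
\re\int_{\hat D}\nabla W_k\cdot\nabla W_l\,dx=2\big[(\nabla w_k^*,\nabla w_l^*)-(\nabla w_k,\nabla w_l)\big].
\]
The rotation multiplies $W_k$ by $e^{2\pi ik/m}$ and leaves the integral unchanged. So the integral vanishes unless $m$ divides $k+l$. In that case $\nu_k+\nu_l\ge m\pi/\omega\ge4$, and \eqref{wk} bounds both terms in the bracket by $Ch^{\min\{4,p+\alpha\}}$. Summation over $k$ and $l$ shows that the two sums in \eqref{loc} differ by $O(h^\vartheta)$. This proves \eqref{goal}.
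\end{proof}

Suppose that the mesh is quasi-uniform, $\lambda$ is simple, and $c_1\ne0$ at a corner with exponent $\alpha$. Scaling on one element at that corner shows $E_1\gtrsim h^\alpha$. Each of the two eigenvalues then has exact order $2\alpha$, for every $p$, and half their difference is an asymptotically exact estimate of either error.

\section{Numerical examples}
No new computation is reported here, but the cancellation can be read off from the data of Hu and Ma \cite[Examples 5 and 6]{HM}. These concern the first Laplace eigenvalue on an H-shaped domain and on a square with a square hole. The triangulations are uniform and $\alpha=2/3$. In Table \ref{tab}, the errors of $\lambda_{\CR}$ and $\lambda_{\Po}$ are quoted from that paper, and those of $\bar\lambda=\frac12(\lambda_{\CR}+\lambda_{\Po})$ are calculated from them.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll|ccccc}
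\hline
&&$\cT_2$&$\cT_3$&$\cT_4$&$\cT_5$&$\cT_6$\\\hline
H-shaped&$\lambda-\lambda_{\CR}$&5.74E-1&2.06E-1&7.54E-2&2.83E-2&1.09E-2\\
&$\lambda_{\Po}-\lambda$&7.99E-1&2.54E-1&8.68E-2&3.10E-2&1.15E-2\\
&$\bar\lambda-\lambda$&1.1E-1&2.4E-2&5.7E-3&1.4E-3&3E-4\\\hline
Hollow&$\lambda-\lambda_{\CR}$&6.42E-1&2.23E-1&7.99E-2&2.94E-2&1.11E-2\\
&$\lambda_{\Po}-\lambda$&1.32E+0&3.84E-1&1.19E-1&3.90E-2&1.34E-2\\
&$\bar\lambda-\lambda$&3.4E-1&8.1E-2&2.0E-2&4.8E-3&1.2E-3\\\hline
\end{tabular}
\caption{Errors of the two eigenvalues and of their mean. The mesh size is halved from one column to the next.}\label{tab}
\end{table}

The two individual errors approach each other, and their reduction factors approach $2^{4/3}\approx2.52$. The error of the mean is reduced by a factor close to $4$, as Theorem \ref{th:mean} predicts. The last column is affected by the rounding of the data and by the error of the reference value. On these meshes the second estimate of \cite{HM} is more accurate still; that observation is not explained by the theory there or by the present one.

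\end{document}
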